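\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\Uc{\mathcal U}
\def\Lc{\mathcal L}
\def\Oc{\mathcal O}
\def\Yh{\hat{\mathcal Y}}
\def\Zh{\hat{\mathcal Z}}
\def\Kh{\hat{\mathcal K}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal regularity of BSDEs with a convex constraint\\ on the gains-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal super-solution of a Markovian backward stochastic differential equation whose gains-process is subject to a convex constraint. Bouchard, Elie and Moreau proved that, before the horizon, its first component is Lipschitz in space and $\frac12$-H\"older in time, and that its non-decreasing component is continuous. We keep their assumptions, except that the constraint set may be unbounded. We show that the first component is semiconvex and $C^{1,\alpha}$ in space, that it is $\frac{1+\alpha}2$-H\"older in time, that its gradient provides the gains-process, and that the non-decreasing component is absolutely continuous. If the coefficients are H\"older continuous in time, one can take $\alpha=1$, which is optimal. If they are only measurable in time, we prove that no exponent $\alpha>0$ is valid independently of the bounds on the data.
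\end{abstract}

\noindent\textbf{MSC Classification (2020)}: 60H10, 60H30, 93E20, 35B65.

\section{Introduction}

Our purpose is to determine how smooth the minimal super-solution $(\Yh^\zeta,\Zh^\zeta)$ of a constrained backward equation
$$
\Yh^\zeta_t=g(X^\zeta_T)+\int_t^Tf_s(X^\zeta_s,\Yh^\zeta_s,\Zh^\zeta_s)ds-\int_t^T\Zh^\zeta_sdW_s+\Kh^\zeta_T-\Kh^\zeta_t,
\qquad \Zh^\zeta_t\sigma_t(X^\zeta_t)^{-1}\in K_t,
$$
is. Here $X^\zeta$ is a diffusion with volatility $\sigma$ and initial data $\zeta$, the sets $K_t$ are closed and convex, and $\Kh^\zeta$ is non-decreasing. Such equations were introduced in \cite{CKS}, see also \cite{Peng}. In finance, $v(t,x):=\Yh^{(t,x)}_t$ is a super-hedging price under portfolio constraints, $\Zh\sigma^{-1}$ is the hedge and $\Kh$ is the cumulated surplus.

Bouchard, Elie and Moreau \cite{BEM} proved that
\begin{equation}\label{eq:old}
|v(t,x)-v(t',x')|\le C\big(|t-t'|^{\frac12}+|x-x'|\big),\qquad t,t'<T,
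\end{equation}
that $\Kh^\zeta$ is continuous on $[0,T)$, and that $v$ is its own face-lift in the sense of \cite{BCS}. The same exponents are obtained in \cite{EMP} for a class of path-dependent problems, and \eqref{eq:old} is the basis of the numerical scheme of \cite{KLW}. These results say nothing about the continuity of the hedge, and they allow $\Kh^\zeta$ to be singular, like a local time. Situations in which $\Kh^\zeta$ simply vanishes before $T$ are characterized in \cite{CEK}.

Formally, $v$ solves a parabolic equation with a gradient constraint. For elliptic equations of this type with regular coefficients, gradient and Hessian estimates go back to \cite{Evans,Wiegner}. They were extended in \cite{Hynd,HM}, where the Hessian bounds require a uniformly convex constraint, and in \cite{Safdari}, where general convex sets are reached through a double obstacle problem. Other works rely on the convexity or concavity of the value function, see e.g.~\cite{SS,CQ}. None of these covers the setting of \cite{BEM}. There the data are only Lipschitz in space and measurable in time, $v$ is not convex, and $K_t$ may have faces, corners, an empty interior, and jumps in time.

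The natural tool is the strong dual formulation of \cite{BEM}, which expresses $v$ as the value of a singular control problem. With smooth data, it is classical to deduce that $v$ is semiconvex by using one control from three aligned starting points, see \cite{Kr80}. With Lipschitz data, this argument alone does not improve on \eqref{eq:old}.

Our main observation is that, along a nearly optimal trajectory, second differences of $v$ are almost super-martingales. Their quadratic variation is therefore controlled, whatever the size of the control. Since the noise is non-degenerate, this forces the second differences at the scales $r$ and $2r$ to be close at most times, see Proposition \ref{prop:key}. The argument is a probabilistic relative of Bernstein's method. Combined with the face-lift property, it shows that $v$ is semiconvex and $C^{1,\alpha}$ in space, and that $\Kh^\zeta$ is absolutely continuous before $T$, with no assumption beyond those of \cite{BEM}.

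One would then like to take $\alpha=1$. We prove that this is possible as soon as the coefficients are H\"older continuous in time, with any exponent and with no continuity of $t\mapsto K_t$ before $T$. We also prove that it is false for measurable coefficients, for which the best $\alpha$ can be arbitrarily small.

\medskip
Section \ref{sec:main} contains the assumptions and the statements. The estimates are proved in Section \ref{sec:dual} and transferred to the constrained equation in Section \ref{sec:bsde}. Section \ref{sec:sharp} is devoted to the counterexamples. Three auxiliary lemmas are postponed to the Appendix.

\medskip
\noindent\textbf{Notations:} $W$ is a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$. We write $\mathbf D_2$ for the set of pairs $\zeta=(\tau_\zeta,\xi_\zeta)$ made of a stopping time $\tau_\zeta\le T$ and a square integrable $\mathcal F_{\tau_\zeta}$-measurable vector $\xi_\zeta$. The spaces $\mathbf S_2$ and $\mathbf H_2$ consist of the progressive processes with $\E[\sup_t|U_t|^2]<\infty$ and $\E[\int_0^T|V_t|^2dt]<\infty$ respectively, and $\|\cdot\|_2$ is the $L^2$-norm. Matrices carry the operator norm. Gains-processes, elements of $K_t$ and space gradients $Dw$ are row vectors. The space $W^{1,2}_{p,\rm loc}$ consists of the functions $w$ such that $w,Dw,D^2w,\partial_tw$ are locally in $L^p$ on $[0,T)\times\R^d$. Finally, $G$ is a standard Gaussian vector and
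$$
P_r\varphi(x):=\E[\varphi(x+rG)],\qquad \vt_t:=\sqrt{T-t},\qquad \omega^\gamma_t(r):=r\,(r/\vt_t)^\gamma .
$$

\section{Main regularity results}\label{sec:main}

For $\zeta\in\mathbf D_2$, let $X^\zeta$ solve $dX_s=b_s(X_s)ds+\sigma_s(X_s)dW_s$ on $[\tau_\zeta,T]$, with $X_{\tau_\zeta}=\xi_\zeta$. Its generator is denoted by $\Lc$. The maps $b,\sigma,f$ are measurable and satisfy, for some $L>0$ and all values of the arguments,
\begin{gather}
|(b_t,\sigma_t)(x)-(b_t,\sigma_t)(x')|\le L|x-x'|,\qquad |b_t|+|\sigma_t|+|\sigma_t^{-1}|\le L,\label{ass:b}\\
\begin{gathered}
|f_t(x,y,z)-f_t(x',y',z')|\le L(|x-x'|+|y-y'|+|z-z'|),\\
|f_t(x,y,z)|\le L(1+|y|+|z|).
\end{gathered}\label{ass:f}
\end{gather}
The sets $K_t\subset\R^d$ are closed and convex, with support functions $\delta_t(u):=\sup_{k\in K_t}ku$, and
\begin{equation}\label{ass:K}
0\in K_t\subset K_s\ \text{ for } s\le t,\qquad \lim_{t\uparrow T}\delta_t(u)=\delta_T(u)\in[0,\infty]\ \text{ for } u\in\R^d.
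\end{equation}
The terminal function $g$ is lower-semicontinuous, and
\begin{equation}\label{ass:g}
|g|\le L,\qquad \hat g:=\sup_{u\in\R^d}\big(g(\cdot+u)-\delta_T(u)\big)\ \text{ is $L$-Lipschitz.}
\end{equation}
Conditions \eqref{ass:b}--\eqref{ass:g} are in force throughout. They are those of \cite{BEM}, without the boundedness of $K_0$. In one statement, we shall also assume that, for some $\eta\in(0,\frac12]$,
\begin{equation}\label{ass:time}
|b_t-b_s|(x)+|\sigma_t-\sigma_s|(x)+\frac{|f_t-f_s|(x,y,z)}{1+|y|+|z|}\le L|t-s|^\eta .
\end{equation}

A super-solution of ${\rm BSDE}_K(f,g,\zeta)$ is a pair $(U,V)\in\mathbf S_2\times\mathbf H_2$, with $U$ c\`adl\`ag, such that $U_T=g(X^\zeta_T)$, $V\sigma(X^\zeta)^{-1}\in K$ $dt\otimes d\P$-a.e.\ on $[\tau_\zeta,T]$, and
\begin{equation}\label{eq:defK}
U_{\tau_\zeta}-U_\cdot-\int_{\tau_\zeta}^\cdot f_s(X^\zeta_s,U_s,V_s)ds+\int_{\tau_\zeta}^\cdot V_sdW_s
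\end{equation}
is non-decreasing on $[\tau_\zeta,T]$. The minimal super-solution $(\Yh^\zeta,\Zh^\zeta)$ is the one with the smallest first component, and $\Kh^\zeta$ is the corresponding process \eqref{eq:defK}. Its existence is known from \cite{Peng} and will also follow from our proof.

The letter $C$ stands for constants which depend only on $(L,T,d)$, and on $\eta$ when \eqref{ass:time} is assumed. In particular, they do not depend on the shape of the sets $K_t$.

\begin{theorem}\label{thm:main}
There exist $\alpha\in(0,1)$, depending only on $L$, and a bounded continuous function $v$ on $[0,T]\times\R^d$, with $v(T,\cdot)=\hat g$, such that the following holds.
\begin{enumerate}[{\rm (a)}]
\item For $t<T$, $v(t,\cdot)$ is differentiable, $|Dv|\le C$ and $Dv(t,\cdot)\in K_t$. For $t\le t'<T$ and $x,x'\in\R^d$,
\begin{align*}
|v(t',x')-v(t,x)-Dv(t,x)(x'-x)|&\le C(T-t)^{-\frac\alpha2}\big(|t'-t|^{\frac12}+|x'-x|\big)^{1+\alpha},\\
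|Dv(t',x')-Dv(t,x)|&\le C(T-t)^{-\frac\alpha2}\big(|t'-t|^{\frac12}+|x'-x|\big)^{\alpha}.
\end{align*}
\item For $t<T$, the map $x\mapsto v(t,x)+C(T-t)^{-\frac12}|x|^2$ is convex. Moreover, $v\in W^{1,2}_{2,\rm loc}$.
\item Set $\kappa:=-\partial_tv-\Lc v-f(\cdot,v,Dv\,\sigma)$. For all $\zeta\in\mathbf D_2$, on $[\tau_\zeta,T)$,
$$
\Yh^\zeta_s=v(s,X^\zeta_s),\qquad \Zh^\zeta_s=Dv(s,X^\zeta_s)\sigma_s(X^\zeta_s),\qquad \Kh^\zeta_s=\int_{\tau_\zeta}^s\kappa(u,X^\zeta_u)du .
$$
\item If \eqref{ass:time} holds, then {\rm (a)} is true with $\alpha=1$, and
$$
|\partial_tv|+|D^2v|+|\kappa|\le C(T-t)^{-\frac12}\quad\text{a.e.}
$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{BEM}. Indeed, (a) implies \eqref{eq:old} because $t'-t\le T-t$, the inclusion $Dv\in K_t$ is the face-lift property, and (c) gives $\Yh^\zeta_{\tau_\zeta}=v(\zeta)$ and $\Yh^\zeta_{T-}=\hat g(X^\zeta_T)$ on $\{\tau_\zeta<T\}$. Our second result shows that neither (a) nor (d) can be substantially improved.

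\begin{theorem}\label{thm:sharp}
\begin{enumerate}[{\rm (a)}]
\item There exist smooth time-independent coefficients $b,\sigma,f$, a terminal function $g$ and a constant compact constraint such that $v(t,\cdot)\notin C^2$ for every $t$. The rate $(T-t)^{-\frac12}$ in Theorem \ref{thm:main}{\rm (d)} is optimal.
\item For every $\alpha_\circ\in(0,1]$, there exist data satisfying \eqref{ass:b}--\eqref{ass:g} for some $L$, with $d=3$, $b=0$, $f=0$ and a constant compact constraint, such that, on $[0,T/2]\times\R^3$, $Dv$ is not uniformly $\alpha_\circ$-H\"older in space and $v$ is not uniformly $\frac{1+\alpha_\circ}2$-H\"older in time.
\end{enumerate}
\end{theorem}

In Theorem \ref{thm:main}, part (a) follows from Propositions \ref{prop:first} and \ref{prop:C1} and Lemma \ref{lem:time}. Parts (b) and (c) follow from Corollary \ref{cor:semiconvex} and Propositions \ref{prop:ident} and \ref{prop:ac}, and (d) from Proposition \ref{prop:C11}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

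\section{Second order estimates via the strong dual formulation}\label{sec:dual}

In this section, $v$ is constructed as a limit of penalized solutions and studied along controlled trajectories. We extend all the data to $t<0$ by their value at $0$. Since the horizon is arbitrary, each statement, once proved, can be used on $[-T,T]$.

\subsection{The dual decomposition}

Let $v^n$ be the solution, given by Lemma \ref{lem:pde}, of
\begin{equation}\label{eq:pen}
\partial_tv^n+\Lc v^n+f(\cdot,v^n,Dv^n\sigma)+n\dist(Dv^n,K_t)=0\ \text{ a.e.},\qquad v^n(T,\cdot)=\hat g .
\end{equation}
It\^o's formula applies to $v^n$ along non-degenerate It\^o processes with bounded coefficients, see \cite[Section 2.10]{Kr80}. Hence $(v^n,Dv^n\sigma)(\cdot,X^\zeta)$ solves the unconstrained equation with terminal value $\hat g(X^\zeta_T)$ and driver $f+n\dist(z\sigma^{-1},K)$. By the comparison theorem \cite[Theorem 2.2]{EPQ} and since $0\in K$, the sequence $(v^n)$ is non-decreasing and $|v^n|\le C$. We set
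$$
v:=\lim_{n\to\infty}v^n .
$$
Its restriction to $[s,T]$ depends only on the data on $[s,T]$.

A \emph{control} is a predictable process $\nu$ such that $\nu$ and $\delta(\nu)$ are bounded. It may be defined on any filtered probability space carrying a Brownian motion, still denoted by $W$. Let $\Uc$ be the class of controls, and $\Uc_n$ the class of those with $|\nu|\le n$. As in \cite{BEM}, we let $X=X^{t,x,\nu}$ solve
$$
dX_s=(b_s(X_s)+\nu_s)ds+\sigma_s(X_s)dW_s,\qquad X_t=x .
$$
Let $w$ be continuous on $[0,T]\times\R^d$, with $Dw$ continuous on $[0,T)\times\R^d$ and bounded. We set $F^w(s,x):=f_s(x,w(s,x),Dw(s,x)\sigma_s(x))$ and define the process $A=A^{w,t,x,\nu}$ by $A_t=0$ and
\begin{equation}\label{eq:dec}
dw(s,X_s)=\big(\delta_s(\nu_s)-F^w(s,X_s)\big)ds+Dw(s,X_s)\sigma_s(X_s)dW_s-dA_s .
\end{equation}
We call $w$ a \emph{value function} for a class $\mathcal V\subset\Uc$ if $|w|+|Dw|\le C$ and, for all $(t,x)$,
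$$
A^{w,t,x,\nu}\ \text{ is non-decreasing for all }\nu\in\mathcal V,\qquad \inf_{\nu\in\mathcal V}\E[A^{w,t,x,\nu}_T]=0 .
$$
The symbol $o(1)$ will denote quantities which vanish as $\E[A^{w,t,x,\nu}_T]\to0$, all parameters other than $\nu$ being fixed.

The next proposition essentially comes from \cite{BEM}, as does the idea of absorbing the control with the face-lift. We include a short proof, which covers unbounded constraints.

\begin{proposition}\label{prop:first}
Each $v^n$ is a value function for $\Uc_n$, with a constant independent of $n$, and the infimum is attained. Moreover, for $t\le t+h\le T$ and $x,u\in\R^d$,
\begin{gather}
v(t,x+u)-\delta_t(u)\le v(t,x),\label{eq:face}\\
\E\Big[v\Big(t+h,x+\int_t^{t+h}\!\!\sigma_s(x)dW_s\Big)\Big]-Ch\le v(t,x)\le\sup_{\varsigma}\E\Big[v\Big(t+h,x+\int_t^{t+h}\!\!\varsigma_sdW_s\Big)\Big]+Ch,\label{eq:two}
\end{gather}
where $\varsigma$ ranges over the predictable matrix processes with $|\varsigma|\le L$. In particular, \eqref{eq:old} holds on $[0,T]\times\R^d$.
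\end{proposition}

\begin{proof}
1. For $w=v^n$, It\^o's formula gives $dA=\big(n\dist(Dv^n,K)-Dv^n\nu+\delta(\nu)\big)ds$. Now
$$
n\dist(p,K_s)=\max_{|u|\le n}\big(pu-\delta_s(u)\big).
$$
The maximum is attained at $u=0$ if $p\in K_s$, and otherwise at $u=n(p-\bar p)^\top/|p-\bar p|$, where $\bar p$ is the projection of $p$ on $K_s$. So $A$ is non-decreasing for $\nu\in\Uc_n$. It vanishes for the corresponding feedback control, which exists in the weak sense by Girsanov's theorem.

Let $\nu$ be this optimal control for $(t,x)$, and let $X':=X^{t,x',\nu}$. Subtracting the two decompositions \eqref{eq:dec} and linearizing $f$ in $(y,z)$, we obtain
$$
v^n(t,x)-v^n(t,x')\le\E\Big[H_T\big(\hat g(X_T)-\hat g(X'_T)\big)+L\int_t^TH_s|X_s-X'_s|ds\Big]\le C|x-x'| .
$$
Here $H_t=1$ and $dH=H(a\,ds+a'dW)$ with $|a|,|a'|\le L$, and we used that $\nu$ cancels in $X-X'$. Thus $|Dv^n|+|F^{v^n}|\le C$.

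2. For $t=T$, \eqref{eq:face} follows from the sub-additivity of $\delta_T$. Let $t<T$ and $\delta_t(u)<\infty$. The control $\eps^{-1}u\1_{[t,t+\eps]}$ gives, for $n\ge m\vee(|u|/\eps)$,
$$
v(t,x)\ge v^n(t,x)\ge v^m(t+\eps,x+u)-\delta_t(u)-C\sqrt\eps .
$$
Let $\eps\to0$ and then $m\to\infty$.

3. The lower bound in \eqref{eq:two} is obtained with $\nu=0$, since $\|X_{t+h}-x-\int_t^{t+h}\sigma_s(x)dW_s\|_2\le Ch$. For the upper bound, take $\nu$ optimal for $v^n$. By \eqref{ass:K}, $\delta_{t+h}(\int_t^{t+h}\nu_sds)\le\int_t^{t+h}\delta_s(\nu_s)ds$. Hence $v^n\le v$ and \eqref{eq:face} yield
$$
v^n(t,x)\le\E\Big[v\Big(t+h,X_{t+h}-\int_t^{t+h}\nu_sds\Big)\Big]+Ch .
$$
The drift $b$ contributes at most $Ch$, and we let $n\to\infty$.
\end{proof}

\subsection{Self-improvement of convexity}

For $\gamma,\alpha\in[0,1]$, consider the following properties of a value function $w$, required for all $t<T$ and $x,y\in\R^d$:
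\begin{align}
&w(t,y)\ge w(t,x)+Dw(t,x)(y-x)-C\omega^\gamma_t(|y-x|),\tag{${\rm C}_\gamma$}\\
&|Dw(t,y)-Dw(t,x)|\le C(|y-x|/\vt_t)^\alpha,\tag{${\rm H}_\alpha$}\\
&\sup_{t\le s\le t+h}\|Dw(s,X^{t,x,\nu}_s)-Dw(t,x)\|_2\le C(\sqrt h/\vt_t)^\alpha+o(1)\quad\text{if } h\le\vt_t^2/2.\tag{${\rm T}_\alpha$}
\end{align}
They are automatic for $\gamma=\alpha=0$. The next proposition is the core of the paper. Its constants may also depend on $(\gamma,\alpha)$.

\begin{proposition}\label{prop:key}
Let $w$ be a value function satisfying $({\rm C}_\gamma)$, $({\rm H}_\alpha)$ and $({\rm T}_\alpha)$, with $\gamma<1$. Then it satisfies $({\rm C}_{\gamma'})$ with $\gamma':=\min\{1,\gamma+(1-\gamma+\alpha)/4\}$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$ and set
$$
\ell_r(t,x):=\frac3{r^2}\int_{-1}^1\big(w(t,x+\theta re)-w(t,x)\big)d\theta .
$$
Fix $t_0<T$ and write $\vt:=\vt_{t_0}$. By Lemma \ref{lem:mean}, it suffices to show that
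\begin{equation}\label{eq:goal}
\ell_{\rho\vt}(t_0,\cdot)\ge-C\rho^{\gamma'-1}/\vt\quad\text{for all }\rho>0 .
\end{equation}
Choose $\rho_0\le\frac12$ such that $\sum_{j\ge0}(2^{-j}\rho_0)^{2/3}\le\frac14$. For $\rho>\rho_0$, \eqref{eq:goal} follows from $|Dw|\le C$. For $\rho\le\rho_0$, we set
$$
r:=\rho\vt,\qquad\beta:=\frac{1-\gamma+\alpha}3,\qquad N:=\rho^{-2\beta},\qquad h:=Nr^2,\qquad M:=\frac{\rho^{\gamma-1}}\vt .
$$
Note that $h\le\rho^{2/3}\vt^2$ and $N\rho^\alpha=\vt M\rho^\beta$. We shall prove that, if $[t,t+h]\subset[t_0,t_0+\vt^2/4]$ and $x\in\R^d$, then the negative parts satisfy
\begin{equation}\label{eq:step}
\ell_r^-(t,x)\le\sup_{[t,t+h]\times\R^d}\ell_{2r}^-+CM\rho^\beta|\log\rho|^{\frac12}.
\end{equation}
It is essential that the first term on the right has coefficient $1$.

\smallskip
1. \emph{A moving segment.} Let $\nu\in\mathcal V$. For $\theta\in[-2,2]$, let $X^\theta$ and $A^\theta$ be the processes associated with $(t,x+\theta re,\nu)$, in jointly measurable versions. Set $X:=X^0$ and $p:=Dw(t,x)$. Below, $s\in[t,t+h]$, and $\Oc$ denotes random variables such that
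$$
\E|\Oc|\le CN\rho^\alpha+o(1)\le CM\rho^\beta+o(1),
$$
uniformly in $(s,\theta)$, where $o(1)$ refers to $\E[A^0_T]\to0$.

The deviation $\Delta^\theta_s:=X^\theta_s-X_s-\theta re$ vanishes at $\theta=0$ and satisfies $\|\Delta^\theta_s-\Delta^{\theta'}_s\|_2\le Cr\sqrt h|\theta-\theta'|$. For each $s$, it therefore has a version which is absolutely continuous in $\theta$, and
\begin{equation}\label{eq:Delta}
\|\Delta^\theta_s\|_2+\|\partial_\theta\Delta^\theta_s\|_2\le Cr\sqrt h=Cr^2\sqrt N\quad\text{for a.e. }\theta .
\end{equation}
Set $\pi^\theta_s:=Dw(s,X^\theta_s)-p$. By $({\rm H}_\alpha)$ and $({\rm T}_\alpha)$,
\begin{equation}\label{eq:pi}
\|\pi^\theta_s\|_2\le C(\sqrt h/\vt)^\alpha+o(1)\le C\sqrt N\rho^\alpha+o(1).
\end{equation}
The same bound holds for the supremum of $|Dw(s,\cdot)-p|$ on the segment $[X_s+\theta re,X^\theta_s]$. Define
\begin{align*}
q_s(\theta)&:=r^{-2}\big(w(s,X^\theta_s)-w(s,X_s)-p(X^\theta_s-X_s)\big),\\
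\bar q_s(\theta)&:=r^{-2}\big(w(s,X_s+\theta re)-w(s,X_s)-\theta r\,pe\big).
\end{align*}
Then $q_t=\bar q_t$, while \eqref{eq:Delta}, \eqref{eq:pi} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:qq}
q_s(\theta)=\bar q_s(\theta)+\Oc,\qquad\partial_\theta q_s(\theta)=r^{-1}\pi^\theta_se+\Oc .
\end{equation}
The control and its cost cancel in the dynamics of $q$. Namely, by \eqref{eq:dec},
\begin{equation}\label{eq:dq}
dq_s(\theta)=\mu^\theta_sds+\Gamma^\theta_sdW_s+r^{-2}(dA^0_s-dA^\theta_s),
\end{equation}
where
\begin{align*}
\mu^\theta_s&:=-r^{-2}\big(F^w(s,X^\theta_s)-F^w(s,X_s)+p(b_s(X^\theta_s)-b_s(X_s))\big),\\
\Gamma^\theta_s&:=r^{-2}\big(\pi^\theta_s\sigma_s(X^\theta_s)-\pi^0_s\sigma_s(X_s)\big).
\end{align*}
Since $\|X^\theta_s-X_s\|_2\le Cr$, we deduce from $({\rm H}_\alpha)$ and \eqref{eq:pi} that
\begin{equation}\label{eq:muG}
h\mu^\theta_s=\Oc,\qquad r\,\Gamma^\theta_s\sigma_s(X_s)^{-1}e=r^{-1}(\pi^\theta_s-\pi^0_s)e+\Oc .
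\end{equation}

2. \emph{The difference between two scales is a martingale coefficient.} Write $\langle k,q\rangle:=\int_{-2}^2kq\,d\theta$, and set $k_1:=3\cdot\1_{[-1,1]}$ and $k_2:=\frac38\1_{[-2,2]}$. From now on $\ell_r$ and $\ell_{2r}$ are evaluated at $(s,X_s)$ unless otherwise stated, so that $\ell_r=\langle k_1,\bar q_s\rangle$ and $\ell_{2r}=\langle k_2,\bar q_s\rangle$. Let $m$ be the odd function equal to $\int_\theta^2(k_1-k_2)$ for $\theta\in(0,2]$. For every absolutely continuous $q$ with $q(0)=0$,
$$
\langle k_1-k_2,q\rangle=\langle m,\partial_\theta q\rangle .
$$
We have $|m|\le\frac94$ and $\langle m,1\rangle=0$. Taking $q=\theta^2/2$ shows that $\langle m,\theta\rangle=0$ as well. Hence the kernels $k_\pm:=k_2\pm m/6$ are non-negative and orthogonal to $\theta$, like $k_1$ and $k_2$. By $({\rm C}_\gamma)$,
\begin{equation}\label{eq:low}
\langle k,\bar q_s\rangle\ge-CM\quad\text{for }k\in\{k_1,k_2,k_+,k_-\}.
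\end{equation}
Set $Y_{\pm,s}:=\langle k_\pm,q_s\rangle$ and $\Gamma_{\pm,s}:=\langle k_\pm,\Gamma^\cdot_s\rangle$. Since $k_++k_-=2k_2$, \eqref{eq:qq} and \eqref{eq:low} imply
\begin{equation}\label{eq:Y}
(Y_{\pm,s})^-\le CM+\Oc,\qquad|Y_{\pm,s}|\le C(M+\ell_{2r}^+)+\Oc .
\end{equation}
Since $m=3(k_+-k_-)$ and $\langle m,1\rangle=0$, \eqref{eq:qq} and \eqref{eq:muG} imply
\begin{equation}\label{eq:diff}
\ell_r-\ell_{2r}=\langle m,\partial_\theta q_s\rangle+\Oc=3r(\Gamma_{+,s}-\Gamma_{-,s})\sigma_s(X_s)^{-1}e+\Oc .
\end{equation}

3. \emph{Control of the quadratic variation.} Define $\Phi$ by $\Phi(0)=0$ and $\Phi'=\arctan-\pi/2$. Then
$$
-\pi<\Phi'<0,\qquad\Phi''(y)=(1+y^2)^{-1},\qquad-C\log(1+|y|)\le\Phi(y)\le\pi y^- .
$$
Integrate \eqref{eq:dq} against $k_\pm$ and apply It\^o's formula to $\Phi(Y_\pm/M)$. The terms $dA^\theta$ contribute with a non-negative sign, because $k_\pm\ge0$ and $\Phi'<0$. Therefore
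$$
\frac12\E\int_t^{t+h}\frac{|\Gamma_{\pm,s}|^2}{M^2+|Y_{\pm,s}|^2}ds\le\E\,\Phi\Big(\frac{Y_{\pm,t+h}}M\Big)-\Phi\Big(\frac{Y_{\pm,t}}M\Big)+C\rho^\beta+o(1)\le C|\log\rho|+o(1).
$$
In the last inequality we used \eqref{eq:Y} and $|Y_{\pm,t}|\le C/r\le CM/\rho$. As $r^2/h=\rho^{2\beta}$, the process $R_s:=r\sum_\pm|\Gamma_{\pm,s}|/(M+|Y_{\pm,s}|)$ satisfies
\begin{equation}\label{eq:R}
\frac1h\int_t^{t+h}\E[R_s]ds\le C\rho^\beta|\log\rho|^{\frac12}+o(1).
\end{equation}

4. \emph{Proof of \eqref{eq:step}.} By \eqref{eq:Y} and \eqref{eq:diff}, there is a constant $C_1\ge1$ such that
$$
|\ell_r-\ell_{2r}|\le C_1R_s(M+\ell_{2r}^+)+(1+R_s)|\Oc| .
$$
On $\{C_1R_s\le1\}$, this gives
$$
\ell_r\ge-\ell_{2r}^--CMR_s-2|\Oc| .
$$
On $\{C_1R_s>1\}$, the same inequality follows from \eqref{eq:low}. On the other hand, integrating \eqref{eq:dq} against $k_1\ge0$ and using \eqref{eq:qq} and \eqref{eq:muG}, we get
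$$
\ell_r(t,x)\ge\E[\ell_r(s,X_s)]-CM\rho^\beta-o(1).
$$
Average over $s\in[t,t+h]$, use \eqref{eq:R} and let $\E[A^0_T]\to0$. This proves \eqref{eq:step}.

\smallskip
5. Starting from $t_0$, apply \eqref{eq:step} successively with $\rho_j:=2^j\rho$, as long as $\rho_j\le\rho_0$. The time steps add up to at most $\vt^2/4$. At the first scale larger than $\rho_0$, we have $|\ell_{\rho_j\vt}|\le C/\vt$. Since $\gamma'\le\gamma+3\beta/4$ and $\gamma'\le1$,
$$
\vt\,\ell_r^-(t_0,\cdot)\le C+C\sum_{\rho_j\le\rho_0}\rho_j^{\gamma-1+\beta}|\log\rho_j|^{\frac12}\le C+C\rho^{\gamma'-1}\sum_{\rho_j\le\rho_0}\rho_j^{\beta/4}|\log\rho_j|^{\frac12}.
$$
The last sum is bounded uniformly in $\rho$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Differentiability and semiconvexity}

By Proposition \ref{prop:key} with $\gamma=\alpha=0$, the functions $v^n$ satisfy $({\rm C}_{1/4})$ uniformly in $n$. Taking expectations and letting $n\to\infty$, we obtain an approximate Jensen inequality with $\gamma=\frac14$: for square integrable $\xi,\xi'$,
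\begin{equation}\label{eq:jensen}
\E[v(t,\xi+\xi')]\ge\E[v(t,\xi)]-C\E[\omega^\gamma_t(|\xi'|)]\quad\text{if }\E[\xi'\,|\,\xi]=0 .
\end{equation}
It allows us to compare $v$ with two heat flows, by the usual convex ordering argument (see \cite{Hajek}).

\begin{lemma}\label{lem:heat}
If \eqref{eq:jensen} holds for some $\gamma\in(0,1]$, then, for $h\le\vt_t^2/2$,
\begin{equation}\label{eq:heat}
P_{\sqrt h/L}v(t+h,\cdot)-C\omega^\gamma_t(\sqrt h)\le v(t,\cdot)\le P_{L\sqrt h}v(t+h,\cdot)+C\omega^\gamma_t(\sqrt h).
\end{equation}
\end{lemma}

\begin{proof}
We start from \eqref{eq:two} and note that $h\le C\omega^\gamma_t(\sqrt h)$. The Gaussian vector on the left of \eqref{eq:two} has covariance at least $hL^{-2}I$. In law, it is thus the sum of $\sqrt hG/L$ and an independent centered Gaussian vector. On the right, adding $\int_t^{t+h}(L^2I-\varsigma_s\varsigma_s^\top)^{1/2}dW'_s$, with $W'$ an independent Brownian motion, turns the stochastic integral into a vector distributed as $L\sqrt hG$. Apply \eqref{eq:jensen} in both cases.
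\end{proof}

\begin{proposition}\label{prop:C1}
For $t<T$, $v(t,\cdot)$ is differentiable and $Dv^n\to Dv$ pointwise. Moreover, $v$ satisfies $({\rm C}_{1/4})$ and $({\rm H}_\alpha)$, for some $\alpha\in(0,\frac14]$ which depends only on $L$.
\end{proposition}

\begin{proof}
Fix $(t,x)$ and set $\varphi_s(r):=P_rv(s,x)$. Let $R\le\vt_t$ and $h:=\eps^2R^2$, with $\eps\le\frac12$, and put
$$
r_0:=\eps R/L,\qquad r_1:=R\sqrt{1+L^2\eps^2},\qquad r_2:=R\sqrt{4+\eps^2/L^2}.
$$
Since $P_rP_{r'}=P_{\sqrt{r^2+r'^2}}$, \eqref{eq:heat} shows that, up to errors $C\omega^{1/4}_t(R)$,
$$
\varphi_{t+h}(r_0)\le\varphi_t(0),\qquad\varphi_t(R)\le\varphi_{t+h}(r_1),\qquad\varphi_{t+h}(r_2)\le\varphi_t(2R).
$$
Now $r_1=(1-\mu)r_0+\mu r_2$ with $\mu=\frac12-\frac\eps{4L}+O(\eps^2)$. We fix $\eps$, depending only on $L$, such that $0<\mu<\frac12$. By \eqref{eq:jensen}, $\varphi_{t+h}(r_1)\le(1-\mu)\varphi_{t+h}(r_0)+\mu\varphi_{t+h}(r_2)+C\omega_t^{1/4}(R)$. Hence $\psi(R):=\varphi_t(R)-\varphi_t(0)$ satisfies
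$$
\psi(R)\le\mu\,\psi(2R)+C\omega^{1/4}_t(R),\qquad R\le\vt_t .
$$
Choose $\alpha\in(0,\frac14]$ with $2^{1+\alpha}\mu<1$. As $\psi(R)\le CR$ for all $R$, iteration yields $\psi(R)\le C\omega^\alpha_t(R)$ for all $R>0$.

Any limit point $p$ of $(Dv^n(t,x))_n$ satisfies $v(t,y)\ge v(t,x)+p(y-x)-C\omega^{1/4}_t(|y-x|)$ for all $y$. Since $v$ is Lipschitz, the exponent $\frac14$ can be replaced by $\alpha$. Lemma \ref{lem:gauss} shows that $p=Dv(t,x)$ and that $({\rm H}_\alpha)$ holds.
\end{proof}

By \eqref{eq:face}, $Dv(t,x)u\le\delta_t(u)$ for all $u$, which means that $Dv(t,x)\in K_t$.

\begin{lemma}\label{lem:time}
If $v$ satisfies $({\rm H}_\alpha)$ for some $\alpha\in(0,1]$, then the two estimates of Theorem \ref{thm:main}{\rm (a)} hold with this $\alpha$.
\end{lemma}

\begin{proof}
For $h\le\vt_t^2/2$, a Taylor expansion of $v(t+h,\cdot)$ in \eqref{eq:two} gives $|v(t+h,x)-v(t,x)|\le C\omega^\alpha_t(\sqrt h)$. Comparing the gradients with difference quotients of step $\sqrt h$, we then get $|Dv(t+h,x)-Dv(t,x)|\le C(\sqrt h/\vt_t)^\alpha$. For larger $h$, both bounds follow from \eqref{eq:old}. It remains to combine them with $({\rm H}_\alpha)$ at time $t$.
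\end{proof}

We can now work with $v$ itself.

\begin{proposition}\label{prop:value}
The function $v$ is a value function for $\Uc$. If it satisfies $({\rm H}_\alpha)$ for some $\alpha\in(0,1]$, then it satisfies $({\rm T}_\alpha)$.
\end{proposition}

\begin{proof}
1. For fixed $\nu\in\Uc$, dominated convergence shows that $A^{v^n,t,x,\nu}_s\to A^{v,t,x,\nu}_s$ in $L^2$. The limit is therefore non-decreasing. Now let $\nu^n$ be optimal for $v^n$ at $(t,x)$, and set $A^n:=A^{v,t,x,\nu^n}$. Along the corresponding trajectory,
$$
d(v-v^n)=-(F^v-F^{v^n})ds+(Dv-Dv^n)\sigma\,dW-dA^n .
$$
This gives $\|A^n_T\|_2\le C$. After linearization, it also gives $(v-v^n)(t,x)=\E\int_t^TH_sdA^n_s$, with $H$ of the same form as in the proof of Proposition \ref{prop:first}. Since $\|1/\inf H\|_2\le C$,
$$
\E[A^n_T]^2\le\E[A^n_T\inf H]\;\E[A^n_T/\inf H]\le C(v-v^n)(t,x)\to0 .
$$

2. Let $s\in[t,t+h]$ with $h\le\vt_t^2/2$. Set $V:=\int_t^s\nu_udu$ and $\xi:=X_s-V$, so that $|\E\xi-x|\le Ch$ and $\|\xi-x\|_2\le C\sqrt h$. By \eqref{eq:face}, the random function
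$$
\Psi(y):=v(s,y)-v(s,y+V)+\int_t^s\delta_u(\nu_u)du
$$
is non-negative. Its gradient is $\alpha$-H\"older with constant $C\vt_t^{-\alpha}$. A Taylor expansion in the direction $-D\Psi$, with a step equal to a small multiple of $\vt_t|D\Psi|^{1/\alpha}$, thus gives $|D\Psi|^{1+1/\alpha}\le C\Psi/\vt_t$. By \eqref{eq:dec} and Lemma \ref{lem:time},
$$
\E[\Psi(\xi)]\le\E[v(s,\xi)]-v(t,x)+Ch+\E[A_T]\le C\omega^\alpha_t(\sqrt h)+\E[A_T].
$$
As $1+1/\alpha\ge2$, we obtain $\|D\Psi(\xi)\|_2\le C(\sqrt h/\vt_t)^\alpha+o(1)$. Finally, $D\Psi(\xi)=Dv(s,\xi)-Dv(s,X_s)$, and $\|Dv(s,\xi)-Dv(t,x)\|_2\le C(\sqrt h/\vt_t)^\alpha$ by Lemma \ref{lem:time}.
\end{proof}

Proposition \ref{prop:key} now applies to $v$, with the exponent $\alpha>0$ of Proposition \ref{prop:C1}. Each application increases $\gamma$ by at least $\alpha/4$, until the value $1$ is reached.

\begin{corollary}\label{cor:semiconvex}
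The function $v$ satisfies $({\rm C}_1)$. In particular, \eqref{eq:jensen} and \eqref{eq:heat} hold with $\gamma=1$.
\end{corollary}

We shall also need the following converse of Lemma \ref{lem:time}. By \eqref{eq:heat},
\begin{equation}\label{eq:converse}
P_Rv(t,\cdot)-v(t,\cdot)\le v(t-L^2R^2,\cdot)-v(t,\cdot)+CR^2/\vt_t,\qquad R\le\vt_t/L .
\end{equation}
In view of Lemma \ref{lem:gauss}, an upper bound on the time increments thus yields a H\"older bound on $Dv$.

\subsection{Lipschitz stability in time}

In this subsection we assume \eqref{ass:time}. We use a linear change of time, a device employed in \cite{BCQ} to prove semiconcavity in time for regular control problems. Since it moves the constraint, we write $v^K$ for the function associated with a family $K$ satisfying \eqref{ass:K}. All the families below coincide near $T$, so that $\hat g$ does not change. We say that $\alpha\in(0,1]$ is \emph{attained} if $({\rm H}_\alpha)$ holds for all horizons and all data with the given $(L,d,\eta)$, with a constant of the usual type.

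\begin{lemma}\label{lem:dilate}
Assume that $\alpha$ is attained. Let $h\le\vt_t^2/2$, $S:=t+h$, $|\lambda-1|\le2\eps\le\frac12$ and $\phi(s):=S-\lambda(S-s)$. Suppose that
\begin{equation}\label{eq:incl}
K'=K\ \text{ on }[S,T],\qquad K'_{\phi(s)}\subset K_s\ \text{ for }s\in[t,S].
\end{equation}
Then, for all $x$ and every control $\nu$ for $K$,
$$
v^{K'}(\phi(t),x)-v^K(t,x)\ge(\lambda-1)J-C\omega^\alpha_t(\sqrt h)(\eps^2+h^\eta)-o(1),
$$
where the real number $J$ does not depend on $(\lambda,K')$, and $o(1)$ refers to $\E[A_T^{v^K,t,x,\nu}]\to0$.
\end{lemma}

\begin{proof}
Write $v:=v^K$, $v':=v^{K'}$, $X:=X^{t,x,\nu}$ and $\omega:=\omega^\alpha_t(\sqrt h)$. Let $X'_t=x$ and
$$
dX'_s=\big(\lambda b_{\phi(s)}(X'_s)+\nu_s\big)ds+\sqrt\lambda\,\sigma_{\phi(s)}(X'_s)dW_s,\qquad s\in[t,S].
$$
Then $X'\circ\phi^{-1}$ is the trajectory starting from $(\phi(t),x)$ with the control $\lambda^{-1}\nu\circ\phi^{-1}$, for a rescaled Brownian motion. By \eqref{eq:incl}, the cost of this control for $K'$ is at most $\int_t^S\delta_s(\nu_s)ds$, and $v'(S,\cdot)=v(S,\cdot)$. Proposition \ref{prop:value} and $({\rm C}_1)$ give, with $\Pi:=Dv(S,X_S)$,
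\begin{align*}
v'(\phi(t),x)-v(t,x)\ge{}&\E\big[\Pi(X'_S-X_S)\big]-C\vt_t^{-1}\|X'_S-X_S\|_2^2\\
&+\E\int_t^S\big(\lambda F^{v'}(\phi(s),X'_s)-F^v(s,X_s)\big)ds-o(1).
\end{align*}
By \eqref{ass:time} and Gronwall's lemma, $\|X'_s-X_s\|_2\le C\sqrt h(\eps+h^\eta)$. The quadratic term is thus at most $C\omega(\eps^2+h^\eta)$. Since $\sqrt\lambda-1=(\lambda-1)/2+O(\eps^2)$ and $\eta\le\frac12$, we also have
$$
X'_S-X_S=(\lambda-1)\Xi+\varrho_1+\varrho_2,\qquad\Xi:=\int_t^Sb_s(X_s)ds+\frac12\int_t^S\sigma_s(X_s)dW_s,
$$
where $\|\varrho_1\|_2\le Ch^{1+\eta}$, and $\varrho_2$ is a stochastic integral with $\|\varrho_2\|_2\le C\sqrt h(\eps^2+h^\eta)$. As $\E[\varrho_2]=0$, property $({\rm T}_\alpha)$ gives
$$
|\E[\Pi\varrho_2]|=|\E[(\Pi-Dv(t,x))\varrho_2]|\le C\omega(\eps^2+h^\eta)+o(1).
$$
Finally, comparing $(v,Dv)$ and $(v',Dv')$ with their common value at time $S$, we deduce from Lemma \ref{lem:time} and \eqref{ass:time} that
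$$
h\,\E|F^{v'}(\phi(s),X'_s)-F^v(s,X_s)|\le Ch\big(h^\eta+(\sqrt h/\vt_t)^\alpha\big)\le C\omega h^\eta .
$$
Since $h\le C\omega$, the claim follows with $J:=\E[\Pi\,\Xi+\int_t^SF^v(s,X_s)ds]$.
\end{proof}

\begin{proposition}\label{prop:C11}
Under \eqref{ass:time}, the exponent $1$ is attained.
\end{proposition}

\begin{proof}
Some $\alpha>0$ is attained by Proposition \ref{prop:C1}. It suffices to show that, if $\alpha$ is attained, then so is $\alpha':=\min\{1,\alpha+\eta/2\}$. By \eqref{eq:converse}, $({\rm C}_1)$, the Lipschitz bound and Lemma \ref{lem:gauss}, it is enough to prove that
\begin{equation}\label{eq:timegoal}
v(t,x)-v(t+\tau,x)\le C\omega^{\alpha'}_t(\sqrt\tau),\qquad0<\tau\le T-t .
\end{equation}

1. Write $\vt:=\vt_t$. For $j\ge0$, set $\tau_j:=2^j\tau$ and define $u_j,h_j,\eps_j$ by
$$
\tau_j=\vt^2u_j^{1+\eta/2},\qquad h_j:=\vt^2u_j,\qquad\eps_j:=\tau_j/h_j=u_j^{\eta/2}.
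$$
Let $n$ be the first index such that $\eps_n>\frac18$. If $n=0$, then \eqref{eq:timegoal} follows from \eqref{eq:old}. Otherwise, set $t_{-1}:=t+\tau$, $t_j:=t_{j-1}-\tau_j$ and $S_j:=t_j+h_j$. Then $t_0=t$, and $t_j\ge t-\vt^2$ for $j\le n$. For $1\le j<n$,
$$
S_j-S_{j-1}=h_j\big(1-2^{-2/(2+\eta)}-\eps_j\big)\ge0 .
$$
For $j<n$, let $\psi_j(s):=s-2\eps_j(S_j-s)^+$. This is an increasing concave bijection, and $\psi_j(t_j)=t_{j+1}$. Define non-increasing families by $K^{-1}:=K^0:=K$ and $K^{j+1}_{\psi_j(s)}:=K^j_s$, and set
$$
V_j:=v^{K^j}(t_j,x),\qquad Q_j:=(V_j-V_{j-1})/\tau_j .
$$
The left-hand side of \eqref{eq:timegoal} is $\tau Q_0$.

2. Fix $0\le j<n$. We apply Lemma \ref{lem:dilate} twice to the family $K^j$ on $[t_j,S_j]$, with the same control. The first choice is $\lambda=1+2\eps_j$ and $K'=K^{j+1}$, for which \eqref{eq:incl} holds by construction.

The second choice is $\lambda=1-\eps_j$ and $K'=K^{j-1}$, for which $\phi(t_j)=t_{j-1}$. If $j=0$, \eqref{eq:incl} holds because $\phi(s)\ge s$. If $j\ge1$, then $K^{j-1}=K^j$ on $[S_{j-1},T]\supset[S_j,T]$. Moreover, the convex map $\psi_{j-1}^{-1}$ agrees with the affine map $\phi$ at $t_j$ and $S_j$. Hence $\psi_{j-1}^{-1}\le\phi$ on $[t_j,S_j]$, and $K^{j-1}_{\phi(s)}\subset K^{j-1}_{\psi_{j-1}^{-1}(s)}=K^j_s$ on this interval.

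We eliminate $J$ between the two inequalities and let the terms $o(1)$ vanish. Since $h_j^\eta\le C\eps_j^2$ and $\tau/\vt^2\le u_j\le1$, this gives
$$
Q_j-Q_{j+1}\le C\,\frac{\omega^\alpha_t(\sqrt{h_j})\,\eps_j^2}{\tau_j}=\frac C\vt\,u_j^{\frac{\alpha+\eta-1}2}\le\frac C\vt\Big(\frac\tau{\vt^2}\Big)^{\frac{\alpha'-1}2}u_j^{\frac\eta4}.
$$
The geometric sum $\sum_{j<n}u_j^{\eta/4}$ is at most $C$. By \eqref{eq:old}, $V_n$ and $V_{n-1}$ are both within $C\vt$ of $\hat g(x)$, so that $Q_n\le C/\vt$. Summing over $j$ proves \eqref{eq:timegoal}.
\end{proof}

Together with Lemma \ref{lem:time}, this gives Theorem \ref{thm:main}(d).

\section{From the dual problem to the constrained equation}\label{sec:bsde}

We return to the standing assumptions \eqref{ass:b}--\eqref{ass:g}. We fix $\zeta=(\tau,\xi)\in\mathbf D_2$ and write $X:=X^\zeta$.

\subsection{Identification of the minimal super-solution}

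\begin{proposition}\label{prop:ident}
The pair equal to $(v,Dv\,\sigma)(\cdot,X)$ on $[\tau,T)$, with terminal value $g(X_T)$, is the minimal super-solution of ${\rm BSDE}_K(f,g,\zeta)$.
\end{proposition}

\begin{proof}
1. On $[\tau,T)$, the process \eqref{eq:defK} associated with this pair is the limit of the penalization terms $\int_\tau^\cdot n\dist(Dv^n(s,X_s),K_s)ds$, by Proposition \ref{prop:C1} and dominated convergence. It is therefore non-decreasing. Its jump at $T$ is $(\hat g-g)(X_T)\ge0$, and $Dv\in K$. Hence the pair is a super-solution.

2. Let $(U,V)$ be any super-solution. We claim that $U_{T-}\ge\hat g(X_T)$ on $\{\tau<T\}$. Fix $u$ with $\delta_T(u)<\infty$, and $\eps>0$ so small that $\delta_{T-\eps}(u)<\infty$. Write $f(X,U,V)=f(X,0,0)+aU+Va'$ with $|a|,|a'|\le L$. Let $\Q$ be the measure under which $W$ has drift $a'+\eps^{-1}\sigma(X)^{-1}u$ on $[\tau\vee(T-\eps),T]$. There, $V\sigma(X)^{-1}u\le\delta_{T-\eps}(u)$. Discounting with the rate $a$, we obtain, on $\{\tau\le T-\eps\}$,
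$$
U_{T-\eps}\ge\E^\Q[g(X_T)\,|\,\mathcal F_{T-\eps}]-\delta_{T-\eps}(u)-C\eps\big(1+\delta_{T-\eps}(u)\big).
$$
Moreover, $\E^\Q[|X_T-X_{T-\eps}-u|^2\,|\,\mathcal F_{T-\eps}]\le C\eps$. Since $g$ is bounded and lower-semicontinuous, \eqref{ass:K} yields $U_{T-}\ge g(X_T+u)-\delta_T(u)$ a.s.\ on $\{\tau<T\}$. Let $(u,\delta_T(u))$ range over a countable dense subset of the finite part of the graph of $\delta_T$. By lower-semicontinuity, the supremum of the right-hand side is $\hat g(X_T)$. This proves the claim.

3. By the claim, $(U,V)$ remains a super-solution when $U_T$ is replaced by $\hat g(X_T)$. Since $\dist(V\sigma^{-1},K)=0$, it is then a super-solution of each penalized equation. The comparison theorem gives $U\ge v^n(\cdot,X)$ on $[\tau,T)$, and we let $n\to\infty$. The second component of a super-solution is determined by the first one, so the proof is complete.
\end{proof}

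\subsection{Absolute continuity of the non-decreasing process}

\begin{proposition}\label{prop:ac}
We have $v\in W^{1,2}_{2,\rm loc}$, and $\Kh^\zeta=\int_\tau^\cdot\kappa(s,X_s)ds$ on $[\tau,T)$.
\end{proposition}

\begin{proof}
1. We use an energy estimate in the spirit of \cite{PS}. Fix $T'<T$ and $\chi\in C^\infty_c(\R^d)$, on which the constants of this step may depend. Subtract $v(t+h,\cdot)$ in \eqref{eq:heat}, with $\gamma=1$, divide by $h$ and let $h\to0$. Together with $({\rm C}_1)$, this gives
$$
\Delta v\ge-C,\qquad\frac1{2L^2}\Delta v-C\le-\partial_tv\le\frac{L^2}2\Delta v+C
$$
in the sense of distributions near $[0,T']\times\R^d$. These inequalities have constant coefficients, so they hold pointwise for any sufficiently fine mollification $w$ of $v$. They imply
$$
|\partial_tw|\le C(1+|\Delta w|),\qquad|\Delta w|^2\le-4L^2\,\partial_tw\,\Delta w+C .
$$
We multiply the second inequality by $\chi^2$ and integrate over $[0,T']\times\R^d$. Since $|Dw|\le C$,
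$$
-\iint\chi^2\partial_tw\,\Delta w=\frac12\Big[\int\chi^2|Dw|^2dx\Big]_0^{T'}+2\iint\chi\,\partial_tw\,D\chi\,Dw^\top\le C+C\|\chi\Delta w\|_2 .
$$
Hence $\|\chi\Delta w\|_2+\|\chi\partial_tw\|_2\le C$. As $\|D^2(\chi w)\|_2\le\|\Delta(\chi w)\|_2\le C$, we conclude that $v\in W^{1,2}_{2,\rm loc}$.

2. Since $\sigma$ is Lipschitz in space, $\Lc$ can be written in divergence form with bounded coefficients. By Aronson's estimate \cite{Aronson}, the conditional law of $X_s$ given $\mathcal F_\tau$ has a density bounded by $C(s-\tau)^{-d/2}$ on $\{\tau<s\}$. By Step 1, mollifications $w_k$ of $v$ therefore satisfy, for all $\iota,R>0$,
$$
\E\int_0^{T-\iota}\1_{\{s\ge\tau+\iota,\,|X_s|\le R\}}\,|(\partial_t+\Lc)(w_k-v)|(s,X_s)\,ds\to0 .
$$
Moreover, $(w_k,Dw_k)\to(v,Dv)$ locally uniformly. Passing to the limit in It\^o's formula and using Proposition \ref{prop:ident}, we get $d\Kh^\zeta_s=\kappa(s,X_s)ds$ on $[\tau+\iota,T-\iota]$. Since $\Kh^\zeta$ is non-decreasing and continuous on $[\tau,T)$, we can let $\iota\to0$.
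\end{proof}

\section{Optimality}\label{sec:sharp}

\subsection{Second derivatives may jump}

We prove Theorem \ref{thm:sharp}(a). Let $d=1$, $b=0$, $\sigma=1$ and $K=[-1,0]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$
g(x):=(1-e^{-x^2/2})\1_{\{x<0\}},\qquad f(x):=-\tfrac12(1-x^2)e^{-x^2/2}\chi(x).
$$
Then $g'\in K$, so that $\hat g=g$. The function $\frac12g''+f$ vanishes on $(-\infty,0)$ and is non-positive on $(0,\infty)$. Hence $(g,g')(X)$ is a super-solution, and $v\le g$.

Conversely, $v(t,\cdot)$ is non-increasing by \eqref{eq:face}. It dominates $\E[g(X_T)+\int_t^Tf(X_s)ds]$, which tends to $0$ as $x\to+\infty$. So $v\ge0$, and $v=g$ for $x\ge0$. For $x<0$, let $\theta$ be the minimum of $T$ and the hitting time of $0$. By \eqref{eq:dec} with $\nu=0$,
$$
v(t,x)\ge\E\Big[g(X_\theta)+\int_t^\theta f(X_s)ds\Big]=g(x).
$$
Thus $v(t,\cdot)=g$ for all $t$, and $g''$ jumps at $0$.

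For the rate, take instead $f=0$, $K=[-1,1]$ and $g=|\cdot|\wedge1$. Then $v(t,\cdot)=P_{\sqrt{T-t}}\,g$, and $\sqrt{T-t}\,D^2v(t,0)\to\sqrt{2/\pi}$ as $t\uparrow T$.

\subsection{Coefficients which are only measurable in time}

We prove Theorem \ref{thm:sharp}(b). Set $\alpha:=\alpha_\circ/2\le\frac12$. We first consider a scalar problem in which, during each of several periods, one can buy a high volatility at a fixed price. Each period doubles the $C^{1,\alpha}$ semi-norm of the value. We then encode the purchases in two additional coordinates, which the control can only increase.

\medskip
1. \emph{One period.} For a convex $1$-Lipschitz function $u$ on $\R$, set
$$
\nabla^2_su(y):=u(y+s)+u(y-s)-2u(y),\qquad[u]:=\sup_{y\in\R,\,s>0}s^{-1-\alpha}\nabla^2_su(y).
$$
Given $\Lambda>1$, $r>0$ and $D\ge0$, let $\tau:=r^2/\Lambda^2$ and
$$
\tilde u(y):=\sup_{\theta\le\tau}\E\big[u\big(y+B_\theta+\Lambda(B_\tau-B_\theta)\big)-D\1_{\{\theta<\tau\}}\big],
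$$
where $B$ is a scalar Brownian motion and $\theta$ is a stopping time. This is a Markovian stopping problem, so its value does not depend on the filtration. The function $\tilde u$ is convex and $1$-Lipschitz.

\smallskip
\noindent\textbf{Claim.} \emph{Let $\Lambda$ be large enough, depending only on $\alpha$. If $0<[u]<\infty$, one can choose $D\le r\le(4/[u])^{1/\alpha}$ such that $[\tilde u]\ge2[u]$.}

\smallskip
Let $M:=[u]$. By convexity, $u'(y+s)-u'(y-s)\le\nabla^2_{2s}u(y)/s$, so that $u'$ is $\alpha$-H\"older with constant $2M$. Pick $(y_0,r)$ with $\nabla^2_ru(y_0)\ge Mr^{1+\alpha}/2$. Since $\nabla^2_ru\le2r$, we have $r^\alpha\le4/M$. The function $E:=P_ru-u$ satisfies $0\le E\le r$, $|E'|\le2Mr^\alpha$ and
$$
E(y_0)=\tfrac12\E\big[\nabla^2_{r|G|}u(y_0)\big]\ge\tfrac14\P[|G|\ge1]\,Mr^{1+\alpha}\ge Mr^{1+\alpha}/16 .
$$
Since $E=\frac12\int_0^{r^2}(P_{\sqrt s}u)''ds$, the mean of $E$ over $[y_0,y_0+Nr]$ is at most $N^{\alpha-1}Mr^{1+\alpha}$. For $N=2^{10}$, this does not exceed $Mr^{1+\alpha}/32$. Hence there is a point $y_1$ with $|E'(y_1)|\ge c_0Mr^\alpha$, where $c_0:=2^{-15}$.

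Take $D:=E(y_1)$ and $w:=\max\{u,P_ru-D\}$. This function is convex, and its slope jumps by $|E'(y_1)|$ at $y_1$. Therefore
\begin{equation}\label{eq:kink}
c_0Mr^\alpha s\le\nabla^2_sw(y_1)\le2Mr^\alpha s+4Ms^{1+\alpha},\qquad s>0 .
\end{equation}
The choices $\theta=0$ and $\theta=\tau$ give $\tilde u\ge w$. Conditioning at time $\theta$ and using convexity gives $\tilde u\le\sup_\theta\E[w(\cdot+B_\theta)]\le P_{r/\Lambda}w$. By the upper bound in \eqref{eq:kink}, $\tilde u(y_1)\le w(y_1)+3Mr^{1+\alpha}/\Lambda$. For $s:=12r/(c_0\Lambda)$, we deduce that
$$
\nabla^2_s\tilde u(y_1)\ge c_0Mr^\alpha s-6Mr^{1+\alpha}/\Lambda=\frac{c_0}2\Big(\frac{c_0\Lambda}{12}\Big)^\alpha Ms^{1+\alpha}.
$$
The claim follows.

\medskip
2. \emph{Iteration.} Start from $u_0:=P_1|\cdot|$ and set $u_k:=\tilde u_{k-1}$, with the parameters $(r_k,D_k,\tau_k)$ given by the claim. We stop if $[u_k]=\infty$. Since $[u_k]\ge2^k[u_0]$, we have $\sum D_k\le\sum r_k\le\bar D$, where $\bar D$ depends only on $\alpha$. Taking $\Lambda$ large ensures that $\sum\tau_k\le\frac12$. Set $T:=2$ and $t_k:=1-\tau_1-\dots-\tau_k\in[\frac12,1]$, and call $[t_k,t_{k-1})$ the period $k$. Since $\sup_k[u_k]=\infty$ and $\nabla^2_su_k\le2s$, there is a sequence $(n_m,y_m,s_m)$ such that
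\begin{equation}\label{eq:bad}
1\ge s_m\to0,\qquad\nabla^2_{s_m}u_{n_m}(y_m)\ge s_m^{1+\alpha}.
\end{equation}

3. \emph{Encoding the purchases.} Fix $n$. A word of level $k\in\{1,\dots,n+1\}$ is a sequence $a=(a_n,\dots,a_k)$ of zeros and ones, the word of level $n+1$ being empty. We choose points $\xi^a\in\R^2$, at mutual distance at least $2$, with $\xi^\emptyset=0$ and the following properties:
\begin{itemize}
\item if $a'$ extends $a$, then $\xi^a\le\xi^{a'}$ componentwise;
\item if neither word extends the other, then one coordinate of $\xi^a-\xi^{a'}$ is at least $2$.
\end{itemize}
For instance, if $[l_a,l'_a]$ is the interval labelled by $a$ in the construction of the triadic Cantor set, take $\xi^a:=3^{n+1}(l_a,1-l'_a)$. For $t$ in period $k\le n$ and $\xi\in\R^2$, set
$$
\varsigma^n_t(\xi):=1+(\Lambda-1)\max\big\{(1-|\xi-\xi^a|)^+:\ a\text{ of level }k,\ a_k=1\big\},
$$
and set $\varsigma^n_t:=1$ at all other times. With positive parts taken componentwise, define
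$$
c^n(\xi):=\bar D\wedge\min_{a\text{ of level }1}\Big(\sum_{k=1}^na_kD_k+\bar D\,|(\xi-\xi^a)^+|\Big).
$$
These functions are bounded and Lipschitz in $\xi$, uniformly in $n$, and $c^n$ is non-decreasing. We claim that
\begin{equation}\label{eq:ideal}
u_n(y)=\sup_\xi\E\Big[\Big|y+\int_{t_n}^2\varsigma^n_t(\xi_t)dB_t\Big|-c^n(\xi_2)\Big],
\end{equation}
where $\xi$ ranges over the adapted processes with $\xi_{t_n}=0$ and a bounded $\R^2_+$-valued derivative.

Given $\xi$, let $\theta_k$ be the first time of period $k$ at which $\varsigma^n(\xi)>1$, with $\theta_k:=t_{k-1}$ if there is none. If $\theta_k<t_{k-1}$, then $\xi_2\ge\xi^a-(1,1)$ for some word $a$ of level $k$ with $a_k=1$. Hence $|(\xi_2-\xi^{a'})^+|\ge1$ for every word $a'$ of level $1$ with $a'_k=0$. It follows that $c^n(\xi_2)\ge\sum_kD_k\1_{\{\theta_k<t_{k-1}\}}$. Moreover, $u_{k-1}$ is convex, so that raising the volatility to $\Lambda$ on $[\theta_k,t_{k-1})$ can only increase its conditional expectation. An induction on $k$ shows that the right-hand side of \eqref{eq:ideal} is at most $u_n(y)$.

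Conversely, take nearly optimal stopping times $\theta_k$ in the successive periods. If $\xi$ is at $\xi^a$ when period $k$ starts, let it jump to $\xi^{(a,1)}$ at time $\theta_k$ if $\theta_k<t_{k-1}$, and to $\xi^{(a,0)}$ at time $t_{k-1}$ otherwise. This produces the required volatility, at a cost of at most $\sum_kD_k\1_{\{\theta_k<t_{k-1}\}}$. The averages of this path over $[t-\eps,t]$, with $\xi:=0$ before $t_n$, are admissible, and their rewards converge as $\eps\to0$. This proves \eqref{eq:ideal}.

\medskip
4. \emph{The example.} Write $x=(x',y)\in\R^2\times\R$. Take $b=0$, $f=0$ and $K:=(-\infty,0]^2\times\R$. The controls are then the bounded $\R_+^2\times\{0\}$-valued processes, and they have no cost. Let $R_m:=s_m^{-\alpha/2}$, and choose an increasing sequence of intervals $I_m:=[z_m-R_m,z_m+R_m]$, separated by gaps of length $1$. On $\R^2\times I_m$, set
\begin{align*}
\sigma_t(x)&:={\rm diag}\big(1,1,\varsigma^{n_m}_t(s_m^2x')\big),\\
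g(x)&:=R_m^{-1}\big(|y-z_m+y_m|-|y_m|-c^{n_m}(s_m^2x')\big).
\end{align*}
Interpolate linearly in $y$ across the gaps, and extend as functions independent of $y$ to the left of $I_1$. Then $g$ is non-increasing in $x'$, so that $\hat g=g$. Conditions \eqref{ass:b}--\eqref{ass:g} hold with a constant $L$ which depends only on $\alpha$. By Proposition \ref{prop:value}, $v(t,x)=\sup_\nu\E[g(X^{t,x,\nu}_T)]$.

Start at time $t_{n_m}$ from $(0,z_m+z)$, with $|z|\le1$. Whatever the control, the last coordinate is a martingale with volatility at most $\Lambda$. It leaves $I_m$ with probability at most $Ce^{-R_m^2/C}$. The first two coordinates, multiplied by $s_m^2$, are the sum of an arbitrary process $\xi$ as in \eqref{eq:ideal} and of $s_m^2$ times a Brownian motion. Consequently,
$$
\big|R_m\,v(t_{n_m},0,z_m+z)-u_{n_m}(y_m+z)+|y_m|\big|\le C\big(s_m^2+e^{-R_m^2/C}\big).
$$
The right-hand side is negligible with respect to $s_m^{1+\alpha}$. By \eqref{eq:bad}, the second difference of step $s_m$ of $v(t_{n_m},0,\cdot)$ at $z_m$ is at least $\frac12s_m^{1+3\alpha/2}$ for large $m$. Since $3\alpha/2<\alpha_\circ$, $Dv$ is not uniformly $\alpha_\circ$-H\"older in space on $[\frac12,1]\times\R^3$. By \eqref{eq:converse}, $({\rm C}_1)$ and Lemma \ref{lem:gauss}, $v$ cannot be uniformly $\frac{1+\alpha_\circ}2$-H\"older in time on $[0,1]\times\R^3$ either.

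Finally, let $C_0$ bound $|Dg|$ and all the $|Dv^n|$, and replace $K$ by the compact set $K\cap\{|p|\le C_0\}$. This changes neither $\hat g$ nor $\dist(p,K)$ for $|p|\le C_0$, so it does not change $v$. The proof of Theorem \ref{thm:sharp} is complete. \qed

\appendix
\section{Auxiliary results}

The first lemma is standard. It is only used qualitatively.

\begin{lemma}\label{lem:pde}
For each $n$, equation \eqref{eq:pen} has a bounded continuous solution $v^n$ which belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$, and whose gradient is bounded and continuous on $[0,T)\times\R^d$.
\end{lemma}

\begin{proof}
The first order part $pb_t(x)+f_t(x,y,p\sigma_t(x))+n\dist(p,K_t)$ is measurable in $t$, Lipschitz in $(y,p)$, bounded at $(y,p)=0$, and Lipschitz in $x$ with constant $C(1+|p|)$. Mollify it, as well as $\sigma\sigma^\top$ and $\hat g$. The resulting Cauchy problems have classical solutions with bounded derivatives, see \cite[Chapter V, Theorem 8.1]{LSU}. The maximum principle, applied to the solution and to the square of its gradient, bounds both independently of the mollification. It\^o's formula then gives a uniform $\frac12$-H\"older bound in time. The interior $W^{1,2}_p$ estimate holds for uniformly elliptic leading coefficients which are bounded, measurable in time and uniformly continuous in space, see \cite[Chapter 5]{Kr08}. By Sobolev embedding, a subsequence converges weakly in each $W^{1,2}_{p,\rm loc}$, and locally uniformly together with its gradient. The limit solves \eqref{eq:pen}.
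\end{proof}

\begin{lemma}\label{lem:mean}
Let $q\in C^1(\R)$, $\gamma\in(0,1]$ and $M>0$. Assume that $\frac1{2r}\int_{y-r}^{y+r}q\ge q(y)-Mr^{1+\gamma}$ for all $y$ and $r>0$. Then $q(r)\ge q(0)+q'(0)r-C_\gamma Mr^{1+\gamma}$ for all $r>0$.
\end{lemma}

\begin{proof}
On $[0,r]$, let $l$ be the chord of $q$, and set $\psi(y):=r^{1+\gamma}-y^{1+\gamma}-(r-y)^{1+\gamma}$. Let $y\in(0,r)$ and $s:=y\wedge(r-y)$. The mean of $\psi$ over $[y-s,y+s]$ is at most $\psi(y)-cs^{1+\gamma}$, where $c:=2^{1+\gamma}/(2+\gamma)-1>0$. Hence the mean of $\tilde q:=q-l-2M\psi/c$ over this interval is strictly larger than $\tilde q(y)$, and $\tilde q$ cannot attain its maximum in $(0,r)$. It vanishes at $0$ and $r$, so that $\tilde q\le0$ and $\tilde q'(0)\le0$. This is the claim.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\varphi:\R^d\to\R$ be Lipschitz, $\alpha\in(0,1]$ and $M>0$. Assume that, for each $x$, there is a vector $p(x)$ such that
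$$
\varphi(y)\ge\varphi(x)+p(x)(y-x)-M|y-x|^{1+\alpha},\qquad P_R\varphi(x)\le\varphi(x)+MR^{1+\alpha},
$$
for all $y$ and $R>0$. Then $\varphi$ is differentiable, $D\varphi=p$, and $D\varphi$ is $\alpha$-H\"older with constant $C_dM$.
\end{lemma}

\begin{proof}
Fix $x$ and set $u(z):=\varphi(x+z)-\varphi(x)-p(x)z$. The function $u+M|\cdot|^{1+\alpha}$ is non-negative, and its expectation at $RG$ is at most $2MR^{1+\alpha}$. If $|z|=R$, the density of $RG$ is at least $c_dR^{-d}$ on the ball of center $z$ and radius $R$. The mean of $u$ over this ball is therefore at most $C_dMR^{1+\alpha}$. By the first assumption at the point $x+z$, this mean is at least $u(z)-MR^{1+\alpha}$. Hence $|u(z)|\le C_dM|z|^{1+\alpha}$, and $p(x)=D\varphi(x)$. The difference of the tangent maps at $x$ and $x'$ is then an affine function bounded by $C_dM|x-x'|^{1+\alpha}$ on a ball of radius $|x-x'|$. This bounds its slope by $C_dM|x-x'|^\alpha$.
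\end{proof}

\end{document}
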